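# Sharp bounds for homogeneous partitions of hypergraphs with easy links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner, Shapira and Wigderson proved that a $k$-partite $k$-graph of bounded slicewise VC-dimension has an $\varepsilon$-homogeneous partition of size $2^{(1/\varepsilon)^{O(1)}}$. We determine the optimal bound. For $k\ge3$, slicewise VC-dimension $d\ge 8$ and small $\varepsilon$, it is
$$\exp\Big(\Theta_k\big(d^{k-1}\varepsilon^{-(2k-4)}\log(1/\varepsilon)\big)\Big).$$
When the links are only assumed to have homogeneous partitions of size $r$, we improve their bound from exponential to quasi-polynomial in $r$. We also prove both conjectures of their paper, in every uniformity, and show that the dependence in their Rödl-type theorem is single exponential.

## 1. Introduction

### Definitions

All sets are finite, $\mu$ is the uniform probability measure on the ambient set, and logarithms are to base 2. A $k$-partite $k$-graph is a function $f:V_1\times\dots\times V_k\to\{0,1\}$. We write $\|f-g\|=\mu(\{f\ne g\})$.

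For $i\neq j$, an *$(i,j)$-slice* (or link) of $f$ is a matrix obtained by fixing all coordinates other than $i,j$. Its rows are indexed by $V_i$ and its columns by $V_j$. The *slicewise VC-dimension* $\operatorname{svc}(f)$ is the largest VC-dimension of the set of rows of a slice, over all ordered pairs $(i,j)$. The parameter used in [GSW] lies between $\operatorname{svc}(f)$ and $\operatorname{svc}(f)+1$, and our theorems hold with either convention.

A *box* is a product $Q=X_1\times\dots\times X_k$ of nonempty sets $X_i\subseteq V_i$. Its *density* $p(Q)$ is the mean of $f$ on $Q$. A *partition* $\mathcal P$ consists of a partition $\mathcal P_i$ of each $V_i$. Its *size* is $\max_i|\mathcal P_i|$, and its *cells* are the products of parts. It is an *equipartition* if the part sizes within each $\mathcal P_i$ differ by at most one. It is *$\varepsilon$-homogeneous* if the cells with $\varepsilon<p(Q)<1-\varepsilon$ have total measure at most $\varepsilon$.

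### Previous results

Chernikov and Towsner [CT1] proved that bounded slicewise VC-dimension implies homogeneous partitions of bounded size. For $k=3$, Terry and Wolf [TW] obtained a wowzer-type bound. Terry then proved a double exponential upper bound [T1] and a lower bound $2^{(1/\varepsilon)^{\Omega(1)}}$ [T2].

Gishboliner, Shapira and Wigderson [GSW, Theorems 1.3 and 1.4] proved the following for all $k\ge3$.

* If $\operatorname{svc}(f)\le d$, there is an $\varepsilon$-homogeneous equipartition of size $2^{\varepsilon^{-C(k,d)}}$. The exponent given by their proof grows with $d$.
* If every slice has a $c_k\varepsilon^6$-homogeneous partition of size $r$, there is an $\varepsilon$-homogeneous equipartition of size $2^{(r/\varepsilon)^{O(1)}}$.

The first bound is also the one used in the recent classification of growth rates by Sheats and Terry [ST]. Closely related packing lemmas are due to Coregliano and Malliaris [CM], via high-arity PAC learning, and to Chernikov and Towsner [CT1, CT2]. To our knowledge, the correct power of $1/\varepsilon$ was not known for any $k\ge3$.

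### New results

Below, $c_k$ and $C_k$ are positive constants depending only on $k$.

**Theorem 1.** *Let $k\ge3$.*

*(a) If $d\ge1$ and $0<\varepsilon\le\frac12$, every $k$-partite $k$-graph $f$ with $\operatorname{svc}(f)\le d$ has an $\varepsilon$-homogeneous equipartition of size at most*
$$(1/\varepsilon)^{C_k\,d^{k-1}\varepsilon^{-(2k-4)}}.$$

*(b) If $d\ge8$ and $0<\varepsilon\le c_k$, there is a $k$-partite $k$-graph $f$ with parts of equal size and $\operatorname{svc}(f)\le d-1$, all of whose $\varepsilon$-homogeneous partitions have size at least*
$$(1/\varepsilon)^{c_k\,d^{k-1}\varepsilon^{-(2k-4)}}.$$

For 3-graphs the answer is therefore $(1/\varepsilon)^{\Theta(d^2/\varepsilon^2)}$. The next theorem weakens the hypothesis of [GSW, Theorem 1.4] and strengthens its conclusion.

**Theorem 2.** *Let $k\ge3$, $r\ge2$ and $0<\varepsilon\le\frac12$. If every slice of $f$ has a $c_k\varepsilon^2$-homogeneous partition of size at most $r$, then $f$ has an $\varepsilon$-homogeneous equipartition of size at most*
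$$2^{C_k(\log r)^{k-1}\varepsilon^{-(2k-4)}}.$$

For small $\varepsilon$ and $r\ge\varepsilon^{-C_k}$, this exponent is optimal up to a factor $O_k(\log^{k-2}(1/\varepsilon))$. See the end of Section 3.

Although a whole partition can require exponentially many parts, a single almost complete box can be found at polynomial cost.

**Theorem 3.** *For all $k,d\ge1$ there is $K=K(k,d)\ge 1$ with the following property. If $0<\varepsilon\le\frac12$, $\operatorname{svc}(f)\le d$, and $f$ has density at least $\varepsilon$, then some box of measure at least $\varepsilon^K$ has density at least $1-\varepsilon$.*

This proves Conjectures 4.2 and 4.4 of [GSW] (see Corollary 10), where the known bound was $2^{-\operatorname{poly}(1/\varepsilon)}$.

Our last result concerns ordinary, non-partite 3-graphs. Call a vertex set $U$ *$\varepsilon$-homogeneous* if it spans at most $\varepsilon\binom{|U|}3$ edges or at most $\varepsilon\binom{|U|}3$ non-edges. For 3-graphs whose links have bounded VC-dimension, [GSW] finds such a set of triple exponentially small relative size. Problem 4.6 there asks for the true dependence. In the worst case it is single exponential.

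**Theorem 4.** *(a) For every $d$ there is $C$ such that, for $0<\varepsilon\le\frac12$, every $n$-vertex 3-graph whose links have VC-dimension at most $d$ has an $\varepsilon$-homogeneous set of size at least $2^{-\varepsilon^{-C}}n$.*

*(b) For small $\varepsilon$ there are arbitrarily large $n$-vertex 3-graphs, with links of VC-dimension at most $6$, whose $\varepsilon$-homogeneous sets all have size at most $2^{-\Omega(\varepsilon^{-1/3})}n$.*

We do not determine the best power of $\varepsilon$ in Theorem 4.

### Tools

Besides the Sauer–Shelah lemma and Hoeffding's inequality, we use three published results. In the first two, $\mathcal F\subseteq\{0,1\}^X$ has VC-dimension at most $d$, where $d\ge1$.

* **Orientation** [HLW]. The subgraph of the cube $\{0,1\}^X$ induced by $\mathcal F$ has an orientation with all outdegrees at most $d$.
* **Packing** [H]. If $0<\eta<1$ and $\|g-h\|>\eta$ for all distinct $g,h\in\mathcal F$, then $|\mathcal F|\le e(d+1)(2e/\eta)^d\le(30/\eta)^d$.
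* **Erdős–Hajnal property** [NSS], used only for Theorem 4. For every $d$ there is $c>0$ such that every $m$-vertex graph of VC-dimension at most $d$ has a clique or independent set of size at least $m^c$.

## 2. The upper bounds

Define the *error* of a partition by
$$\operatorname{err}(\mathcal P)=\sum_{\text{cells }Q}\mu(Q)\min\{p(Q),1-p(Q)\}.$$
This is the distance from $f$ to the nearest Boolean function that is constant on cells, so refinement does not increase it. Directly from the definitions,
$$\operatorname{err}(\mathcal P)\le\varepsilon^2\ \Longrightarrow\ \mathcal P\text{ is }\varepsilon\text{-homogeneous}\ \Longrightarrow\ \operatorname{err}(\mathcal P)\le2\varepsilon.\tag{1}$$

We compress the links of vertices one coordinate at a time, using a prediction rule. The idea that learning rules yield small covers goes back to Benedek and Itai [BI], and appears in higher arity in [CM]. To get a sharp bound, our rule must tolerate the errors of earlier steps and lose only a constant factor. Such rules are known in agnostic learning (see Long [L], and [MQZ] for sharp results). We include a short proof of the version we need.

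**Lemma 5.** *Let $\mathcal F\subseteq\{0,1\}^X$ be nonempty with VC-dimension at most $d$, and let $d,m\ge1$. There is a map $\Phi:(X\times\{0,1\})^m\to\{0,1\}^X$ such that, for all $g\in\{0,1\}^X$ and $h\in\mathcal F$,*
$$\mathbb E\,\big\|\Phi\big((x_t,g(x_t))_{t\le m}\big)-h\big\|\le13\|g-h\|+18d/m,$$
*where $x_1,\dots,x_m$ are independent uniform points of $X$.*

*Proof.* Fix $S\subseteq X$. Let $\mathcal F_t\subseteq\{0,1\}^S$ consist of the vectors within Hamming distance $t$ of $\mathcal F|_S$. The binomial theorem gives $\sum_{i\le t}\binom Di\le4^t(5/4)^D$. So if $\mathcal F_t$ shatters $D$ points, the Sauer–Shelah lemma gives
$$2^D\le4^{d+t}(5/4)^{2D}.$$
Since $(32/25)^6>4$, we get $D\le6(d+t)$. Hence $\mathcal F_t$ has an orientation with outdegrees at most $6(d+t)$.

Orient each edge of $\{0,1\}^S$ as in the first $\mathcal F_t$ containing both its ends. A vector at distance $t$ from $\mathcal F|_S$ then has outdegree at most
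$$6(d+t)+6(d+t+1)\le12t+18d.$$
Fix such an orientation for every $S$.

Given a labelled sample, define the value of $\Phi$ at $x$ as follows. If $x$ is in the sample, return its label. Otherwise put $S=\{x_1,\dots,x_m,x\}$. The labels specify an edge of $\{0,1\}^S$ in direction $x$, and we return the $x$-coordinate of its head. Inconsistently labelled samples never arise and may be treated arbitrarily.

Now take $m+1$ independent uniform points, and let $S$ be the set they form. Predict the value of $g$ at each point from the other $m$. The mistakes correspond to distinct edges directed out of $g|_S$. The expected distance from $g|_S$ to $\mathcal F|_S$ is at most $(m+1)\|g-h\|$. By symmetry, the expected distance from the output of $\Phi$ to $g$ is at most $12\|g-h\|+18d/(m+1)$. The triangle inequality finishes the proof. ∎

**Proposition 6.** *Let $k\ge2$, $d,N\ge1$ and $0<\eta<1$. Put $m=\lceil d/\eta\rceil$ and $B_k=2k(45^{k-2}+2)$. Suppose that for all $i\ne j$ there is a Boolean function $f_{ij}$ with $\|f-f_{ij}\|\le\eta$, such that the set of rows of each $(i,j)$-slice of $f_{ij}$ has cardinality at most $N$ and VC-dimension at most $d$.*

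*Then $f$ has an equipartition of size at most $\lceil N^{m^{k-2}}/\eta\rceil$ and error at most $B_k\eta$.*

*Proof.* **Step 1: compression.** For $j=2,\dots,k$ we construct a Boolean function $g_j$ with two properties:

1. $\|f-g_j\|\le45^{j-2}\eta$.
2. For each fixed $(v_{j+1},\dots,v_k)$, at most $N^{m^{j-2}}$ distinct functions $(v_2,\dots,v_j)\mapsto g_j(a,v_2,\dots,v_k)$ occur as $a$ ranges over $V_1$.

Take $g_2=f_{12}$. Given $g_{j-1}$, write points as $(a,x,y)$, where $a\in V_1$, $x\in V_j$, and $y$ lists the other coordinates. Let $\Phi_y$ be the map from Lemma 5 for the family $\{f_{1j}(a,\cdot,y):a\in V_1\}$. Choose one random sample $x_1,\dots,x_m\in V_j$, and for all $a,y$ set
$$g_j(a,\cdot,y)=\Phi_y\big((x_t,g_{j-1}(a,x_t,y))_{t\le m}\big).$$
Averaging Lemma 5 over $(a,y)$ gives $\mathbb E\|g_j-f_{1j}\|\le13\|g_{j-1}-f_{1j}\|+18\eta$. So for some sample,
$$\|g_j-f\|\le13\|g_{j-1}-f\|+32\eta\le45^{j-2}\eta.$$

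The maps $\Phi_y$ do not depend on $a$. Thus, for fixed $(v_{j+1},\dots,v_k)$, the function in property 2 is determined by the $m$ functions
$$(v_2,\dots,v_{j-1})\mapsto g_{j-1}(a,v_2,\dots,v_{j-1},x_t,v_{j+1},\dots,v_k),\qquad t\le m.$$
Each has at most $N^{m^{j-3}}$ possibilities, which proves property 2.

**Step 2: equal parts.** Group the vertices $a\in V_1$ by the function $g_k(a,\cdot)$. There are at most $N'=N^{m^{k-2}}$ classes. Put $s=\lceil N'/\eta\rceil$.

If $|V_1|\le s$, let $\mathcal P_1$ consist of singletons. Otherwise list $V_1$ class by class, and cut the list into $s$ intervals of nearly equal size. Fewer than $N'$ intervals meet more than one class, and their total measure is at most $2N'/s\le2\eta$. Redefine $g_k$ to be zero when $a$ lies in one of them.

Doing the same for every coordinate gives equipartitions $\mathcal P_i$ and functions $g^{(i)}$. Each $g^{(i)}$ depends on $v_i$ only through its part in $\mathcal P_i$, and $\|f-g^{(i)}\|\le(45^{k-2}+2)\eta$.

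**Step 3: the error.** We use a coordinate-switching argument, as in [GSW, Lemma 2.4]. Choose $v$ uniformly, and choose $v'$ uniformly in the cell of $v$. Each point $w^i=(v'_1,\dots,v'_i,v_{i+1},\dots,v_k)$ is uniform, and $g^{(i)}(w^{i-1})=g^{(i)}(w^i)$. Therefore
$$\operatorname{err}(\mathcal P)\le\sum_Q2\mu(Q)p(Q)(1-p(Q))=\Pr[f(v)\ne f(v')]\le2\sum_i\|f-g^{(i)}\|\le B_k\eta.\qquad∎$$

*Proof of Theorems 1(a) and 2.* Put $\eta=\varepsilon^2/B_k$. By (1), whenever Proposition 6 applies, it gives an $\varepsilon$-homogeneous equipartition whose size has logarithm at most
$$(2d/\eta)^{k-2}\log N+\log(2/\eta).\tag{2}$$

For Theorem 1(a), choose in each $(i,j)$-slice a maximal set of rows at pairwise distances greater than $\eta$. Replace every row by a nearest chosen row. This defines $f_{ij}$, with $N\le(30/\eta)^d$ by the packing bound.

For Theorem 2, take $c_k\le1/(2B_k)$. Round each $(i,j)$-slice to its majority value on each cell of its given partition. By (1), the resulting $f_{ij}$ is within $\eta$ of $f$. We may take $N=r$ and $d=\lfloor\log r\rfloor$.

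In both cases (2) gives the stated bound. ∎

## 3. The lower bound

We construct a set $Z\subseteq V_1\times\dots\times V_{k-1}$ of density $1/q$, where $q$ is of order $1/\varepsilon$. Half the vertices of $V_k$ will have link $Z$, which forces a homogeneous partition to locate $Z$. The other links will be subsets of $Z$ of relative density $1/q$. They will be so well spread that very few of them can have half their points in any one small subset of $Z$.

### 3.1 A random code

Put $\Lambda=2^{10}$ and $s=\lfloor\frac1{40}\log q\rfloor$. A *word* is a subset of $[s]\times[q]$ with exactly one point in each *layer* $\{t\}\times[q]$.

**Lemma 7.** *For all sufficiently large $q$ there is a set $\mathcal G$ of $q^2$ words with the following properties.*

*(i) Distinct words of $\mathcal G$ share at most four points.*

*(ii) If $F\subseteq[s]\times[q]$ has at most $q/2$ points in each layer, then at least a $4^{-s}$ fraction of the words of $\mathcal G$ are disjoint from $F$.*

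*(iii) For every $W\subseteq[s]\times[q]$, we have $\mathbb E_{w\in\mathcal G}\,\Lambda^{|w\cap W|}\le2e^{\Lambda|W|/q}$.*

*Proof.* Choose $q^2$ words independently and uniformly. The probability that two of them share five points is at most $q^4s^5q^{-5}=o(1)$. Outside this event the words are also distinct, since $s\ge5$.

A uniform word $w$ avoids a given $F$ as in (ii) with probability at least $2^{-s}$. If $W_t$ denotes the $t$-th layer of $W$, then
$$\mathbb E\,\Lambda^{|w\cap W|}=\prod_t\big(1+(\Lambda-1)|W_t|/q\big)\le e^{\Lambda|W|/q}.$$
Also $\Lambda^{|w\cap W|}\le\Lambda^s\le q^{1/4}$. Apply Hoeffding's inequality with deviation $2^{-s-1}$ for (ii) and deviation $1$ for (iii). Each fixed $F$ or $W$ fails with probability at most $\exp(-q^{3/2})$. There are at most $2^{sq}$ choices of each, so a union bound completes the proof. ∎

### 3.2 The construction

Let $\varepsilon$ be sufficiently small in terms of $k$, and set
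$$q=\lfloor2^{-18}/\varepsilon\rfloor,\qquad b=\lfloor d/8\rfloor,\qquad m=\lfloor bq/(2k)\rfloor.$$
Let $V_1,\dots,V_{k-2}$ be copies of $\mathbb Z_q\times[m]$, and let
$$V_{k-1}=\mathbb Z_q\times[b]\times[s]\times[q].$$
Put $X=V_1\times\dots\times V_{k-2}$ and $Y=X\times V_{k-1}$. For $x\in X$, let $\sigma(x)$ be the sum of its $\mathbb Z_q$-components. Define
$$Z=\{(x,(\sigma(x),j,t,u)):x\in X,\ j\in[b],\ t\in[s],\ u\in[q]\}.$$

An *assignment* is a map $a:X\times[b]\to\mathcal G$. It determines the set
$$E_a=\{(x,(\sigma(x),j,t,u)):(t,u)\in a(x,j)\}\subseteq Z.$$
With $L=bs(qm)^{k-2}$, we have $|E_a|=L$, $|Z|=qL$ and $|Y|=q^2L$. Moreover,
$$L=\Omega_k\big(d^{k-1}\varepsilon^{-(2k-4)}\log(1/\varepsilon)\big).\tag{3}$$

A *line* is a subset of $Y$ obtained by letting one coordinate $v_i$ with $i\le k-2$ vary and fixing all the others. Call $a$ *admissible* if every line contains at most $b$ points of $E_a$.

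**Lemma 8.** *Admissible assignments exist. If $a$ is a uniformly random admissible assignment, and $W\subseteq Z$ satisfies $|W|\le2^{-11}|Z|$, then*
$$\Pr\big[|E_a\cap W|\ge L/2\big]\le2^{-L}.$$

*Proof.* Choose the $L/s$ words $a(x,j)$ one at a time. When choosing $a(x,j)$, forbid $(t,u)$ if some line through $(x,(\sigma(x),j,t,u))$ already contains $b$ chosen points.

Fix $t$ and a direction $i\le k-2$. The $q$ lines obtained by varying $u$ are disjoint. Together they contain at most $m$ chosen points, namely at most one for each $x'$ that agrees with $x$ outside coordinate $i$ and has $\sigma(x')=\sigma(x)$. Hence at most $(k-2)m/b\le q/2$ points are forbidden in each layer.

No line contains two points of the new word, so avoiding the forbidden points preserves admissibility. By Lemma 7(ii), at least a $(4^{-s})^{L/s}=4^{-L}$ fraction of all assignments are admissible.

For a uniformly random unrestricted assignment, the words are independent. So Lemma 7(iii) gives
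$$\mathbb E\,\Lambda^{|E_a\cap W|}\le2^{L/s}e^{\Lambda|W|/q}\le2^Le^{L/2}\le4^L.$$
By Markov's inequality, $|E_a\cap W|\ge L/2$ has probability at most $4^L\Lambda^{-L/2}=2^{-3L}$. Conditioning on admissibility multiplies this by at most $4^L$. ∎

Let $A_1$ be the set of admissible assignments, let $A_0$ be a disjoint set of the same size, and put $V_k=A_0\cup A_1$. Define $f$ by giving each $a\in A_1$ the link $E_a\subseteq Y$, and each vertex of $A_0$ the link $Z$.

**Lemma 9.** $\operatorname{svc}(f)\le7b\le d-1$.

*Proof.* View slices as bipartite graphs. We must bound shattered sets on both sides.

First note that if all vertices on one side have degree at most $b$, then shattered sets on either side have size at most $b$. Indeed, a shattered set on the other side has a common neighbour. A shattered $D$-set on the bounded side contains a vertex of degree at least $2^{D-1}\ge D$.

Consider a slice in which the vertex of $V_k$ is fixed. If that vertex is in $A_0$, the slice is a disjoint union of complete bipartite graphs, so its dimension is at most $1$. If it is in $A_1$, one of the two sides is some $V_i$ with $i\le k-2$. By admissibility, the opposite side has degrees at most $b$.

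In all remaining slices one side is $V_k$. The vertices of $A_0$ are twins, so they raise either dimension by at most one. It therefore suffices to prove the bound $7b-1$ with $A_0$ deleted. If the other side is $V_i$ with $i\le k-2$, then the vertices of $A_1$ have degree at most $b$, and we are done.

Finally, fix $x\in X$ and consider the slice between $V_{k-1}$ and $A_1$. The neighbourhood of $a$ consists of one word of $\mathcal G$ in each of the $b$ blocks $\{\sigma(x)\}\times\{j\}\times[s]\times[q]$. By Lemma 7(i), a shattered subset of $V_{k-1}$ has at most five points in each block, so it has size at most $5b$.

Suppose instead that $D$ vertices of $A_1$ are shattered. In each block they use at most $D$ distinct words, and at most $4\binom D2$ points lie in two or more of these words. Each block therefore gives at most $D+4\binom D2\le2D^2$ nonempty traces. Thus $2^D\le1+2bD^2$. If $D\ge7b$, then $D\ge7$ and $2^D\le1+2D^3/7$, which is false. So $D\le7b-1$. ∎

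### 3.3 Proof of Theorem 1(b)

Make the parts equal in size by replacing each vertex with twins, using the same number of twins throughout each part. This preserves $\operatorname{svc}$ and all measures. Tildes denote blown-up sets.

Let $\mathcal P$ be an $\varepsilon$-homogeneous partition of the blow-up. Write its cells as $R\times P$, where $R\subseteq\tilde Y$ and $P\in\mathcal P_k$. Call a cell *sparse* if its density is at most $\varepsilon$, and *dense* if its density is at least $1-\varepsilon$. Homogeneity gives two facts:

* (α) The edges outside dense cells have measure at most $2\varepsilon$.
* (β) The non-edges outside sparse cells have measure at most $2\varepsilon$.

Call $R$ *heavy* if at least half of it lies in $\tilde Z$, and *light* otherwise. The heavy boxes have total measure at most $2/q$ in $\tilde Y$.

Let $Z_0$ be the part of $\tilde Z$ covered by light boxes. Every link of a vertex of $\tilde V_k$ lies in $\tilde Z$, so no cell over a light box is dense. Since $Z_0\times\tilde A_0$ consists of edges, (α) gives $\mu(Z_0)\le4\varepsilon$.

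For $P\in\mathcal P_k$ define
$$W_P=Z_0\cup\bigcup\{R\cap\tilde Z:\ R\times P\text{ is not sparse}\}.$$
Let $a$ be a uniform vertex of $\tilde A_1$, and let $P(a)$ be its part. The assignment underlying $a$ is uniform among admissible assignments.

If $y\in\tilde E_a\setminus W_{P(a)}$, then $(y,a)$ is an edge in a sparse cell over a heavy box. Such edges have measure at most $2\varepsilon/q$. Since $\tilde A_1$ is half of $\tilde V_k$,
$$\mathbb E\,\mu(\tilde E_a\setminus W_{P(a)})\le4\varepsilon/q.\tag{4}$$
If $y\in W_{P(a)}\setminus(Z_0\cup\tilde E_a)$, then $(y,a)$ is a non-edge outside the sparse cells. By (β),
$$\mathbb E\,\mu(W_{P(a)})\le\mu(Z_0)+q^{-2}+4\varepsilon\le8\varepsilon+q^{-2}.\tag{5}$$

Let $W'_P\subseteq Z$ consist of the points that have at least half of their copies in $W_P$. Then $\mu(W'_P)\le2\mu(W_P)$ and $\mu(E_a\setminus W'_P)\le2\mu(\tilde E_a\setminus W_P)$. So (4) and (5) give
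$$\mathbb E|E_a\setminus W'_{P(a)}|\le8\varepsilon qL\le L/8,\qquad \mathbb E|W'_{P(a)}|\le(16\varepsilon q+2/q)|Z|\le2^{-13}|Z|.$$

By Markov's inequality, with probability at least $\frac12$ we have both
$$|E_a\cap W'_{P(a)}|\ge L/2\quad\text{and}\quad|W'_{P(a)}|\le2^{-11}|Z|.$$
By Lemma 8 and a union bound over $P$, this event has probability at most $|\mathcal P_k|2^{-L}$. Hence $|\mathcal P_k|\ge2^{L-1}$, and (3) completes the proof. ∎

**Sharpness of Theorem 2.** Apply Proposition 6 in uniformity 2, together with the packing bound. It shows that every slice of this example has a $c_k\varepsilon^2$-homogeneous partition of size $\varepsilon^{-O_k(d)}$. For $r\ge\varepsilon^{-C_k}$ we may therefore choose $d=\Theta_k(\log r/\log(1/\varepsilon))$ so that the hypothesis of Theorem 2 holds. By Theorem 1(b), the logarithm of the required size is then
$$\Omega_k\big((\log r)^{k-1}\varepsilon^{-(2k-4)}/\log^{k-2}(1/\varepsilon)\big).$$

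## 4. Almost complete boxes of polynomial measure

We try to build a shattered set inside a slice, imposing its edges first and then its non-edges one at a time. At each stage, the constraints already imposed can be viewed as a relation of arity $k-1$. By induction they hold almost everywhere on a large box. If that box is not almost complete for $f$, it supplies the next non-edge.

*Proof of Theorem 3.* We induct on $k$, for all $d$ simultaneously. For $k=1$ there are no slices, and the support of $f$ is the required box, with $K=1$.

Let $k\ge2$. Write points as $(a,b,c)$, with $a\in V_1$, $b\in V_2$ and $c\in C=V_3\times\dots\times V_k$. If $k=2$, then $C$ is a single point. Put $D=d+1$ and $n=D2^D$.

Choose independent uniform elements $a_i\in V_1$ for $i\in[D]$, $b_S\in V_2$ for $S\subseteq[D]$, and $c\in C$. Consider the $n$ constraints
$$f(a_i,b_S,c)=\mathbf 1[i\in S].$$
They cannot all hold, since $\operatorname{svc}(f)<D$. Order the $n/2$ constraints that require the value $0$. Let $p_t$ be the probability that the first $t$ of these hold, together with all the constraints that require the value $1$. Then $p_{n/2}=0$, while three applications of Jensen's inequality give
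$$p_0\ge\mathbb E\prod_{i,S}f(a_i,b_S,c)\ge\varepsilon^n.$$

Choose $d'$ so that $2^x>(x+1)^{dn}$ for all integers $x>d'$. Put
$$K_0=K(k-1,d'),\qquad K_1=4K_0+5,\qquad\gamma_t=\varepsilon^{nK_1^t}.$$
There is $t<n/2$ with $p_t\ge\gamma_t$ and $p_{t+1}<\gamma_{t+1}$. Write $\gamma=\gamma_t\le\varepsilon$ and $\eta=\gamma/8\ge\gamma^4$.

Let the $(t+1)$-st zero constraint be $f(a_i,b_S,c)=0$. Write $a=a_i$ and $b=b_S$, and let $z$ list all the other variables $a_{i'}$ and $b_{S'}$. None of the constraints defining $p_t$ involves both $a$ and $b$. So, for fixed $z$, the indicator of their conjunction factors as
$$F_z(a,b,c)=u_z(a,c)\,v_z(b,c),$$
with $u_z$ and $v_z$ Boolean. Call $z$ *good* if $F_z$ has density at least $\gamma/2$. Since $p_t\ge\gamma$, a random $z$ is good with probability at least $\gamma/2$.

**Claim.** *For every good $z$ there is a box $Q_z\subseteq V_1\times\dots\times V_k$ of measure at least $\eta^{K_0}/2$ on which $F_z$ has density at least $1-\varepsilon/2$.*

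To prove the claim, regard $F_z$ as a $(k-1)$-partite $(k-1)$-graph with parts $V_1\times V_2,V_3,\dots,V_k$. It is a product of at most $n$ factors. Up to complementation, each factor has the form $f(a,b^*,c)$, $f(a^*,b,c)$ or $f(a^*,b^*,c)$, with $a^*,b^*$ fixed.

Every slice of such a function arises from a slice of $f$ by repeating or deleting rows and columns. So each factor has slicewise VC-dimension at most $d$. By the Sauer–Shelah lemma, the rows of a slice of $F_z$ have at most $(x+1)^{dn}$ traces on any $x$ columns. Thus $\operatorname{svc}(F_z)\le d'$.

By induction there are a set $P\subseteq V_1\times V_2$ and a box $C'\subseteq C$ such that $\mu(P\times C')\ge\eta^{K_0}$ and $F_z$ has density at least $1-\eta$ on $P\times C'$. The set $P$ need not be a product, but the factorization lets us replace it by one. Define
$$A'=\{a:\mathbb E_{c\in C'}u_z(a,c)\ge1-2\eta\},\qquad B'=\{b:\mathbb E_{c\in C'}v_z(b,c)\ge1-2\eta\}.$$
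By Markov's inequality, at least half of the pairs $(a,b)\in P$ satisfy $\mathbb E_{c\in C'}F_z(a,b,c)\ge1-2\eta$. All these pairs lie in $A'\times B'$. So $Q_z=A'\times B'\times C'$ has measure at least $\eta^{K_0}/2$. The density of $F_z$ on $Q_z$ is at least $1-4\eta\ge1-\varepsilon/2$. This proves the claim.

Suppose that $f$ has density less than $1-\varepsilon$ on $Q_z$ for every good $z$. Then at least an $\varepsilon/2$ fraction of each $Q_z$ satisfies both $F_z=1$ and $f=0$. Consequently
$$p_{t+1}\ge\frac\gamma2\cdot\frac{\eta^{K_0}}2\cdot\frac\varepsilon2\ge\gamma^{4K_0+5}=\gamma_{t+1},$$
a contradiction. So $f$ has density at least $1-\varepsilon$ on some $Q_z$. This box has measure at least $\gamma^{4K_0+1}\ge\gamma_{n/2}$, and we may take $K(k,d)=nK_1^{n/2}$. ∎

Recall that $f$ is *weakly $\delta$-regular* if every box with $|X_i|\ge\delta|V_i|$ for all $i$ has density within $\delta$ of the density of $f$.

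**Corollary 10.** *Let $\operatorname{svc}(f)\le d$, $K=K(k,d)$ and $0<\varepsilon\le\frac12$.*

*(a) Some box with $|X_i|\ge\varepsilon^K|V_i|$ for all $i$ has density in $[0,\varepsilon]\cup[1-\varepsilon,1]$.*

*(b) If $f$ is weakly $(\varepsilon/2)^K$-regular, then its density lies in $[0,\varepsilon]\cup[1-\varepsilon,1]$.*

*Proof.* Both statements are trivial if $f$ has density less than $\varepsilon$. Otherwise (a) follows at once from Theorem 3. For (b), apply Theorem 3 with $\varepsilon/2$. Weak regularity then shows that $f$ has density at least $1-\varepsilon/2-(\varepsilon/2)^K\ge1-\varepsilon$. ∎

For $k=3$, part (b) is Conjecture 4.2 of [GSW], and part (a) is their Conjecture 4.4. The latter is phrased in terms of a forbidden tripartitely induced subgraph with a singleton part. As explained there, this is equivalent to bounded slicewise VC-dimension.

## 5. The Rödl-type theorem

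*Proof of Theorem 4(a).* We run the Erdős–Rado argument for hypergraph Ramsey numbers [ER], with random parts of partitions in place of vertices.

Let $f:V^3\to\{0,1\}$ be the indicator of the edges, equal to zero on triples with a repeated vertex. Each slice is the adjacency matrix of a link with a zero row and column added, so $\operatorname{svc}(f)\le d+1$. Take $c=c(d)$ from [NSS], and put
$$t=\lceil6/\varepsilon\rceil,\qquad m=\lceil t^{1/c}\rceil,\qquad\eta=\frac{\varepsilon}{32(m+1)^3}.$$
By Theorem 1(a) and (1), the restriction of $f$ to any box has a partition of error at most $\eta$ and size at most $M=2^{\varepsilon^{-O_d(1)}}$.

Start with $U_1=\dots=U_{m+1}=V$. For $j=1,\dots,m$, perform the following step, at the start of which $U_j=\dots=U_{m+1}$.

1. For each $i<j$, take such a partition of $U_i\times U_j\times U_{j+1}$. Pass to common refinements on $U_j$ and on $U_{j+1}$. Each of $U_1,\dots,U_{j+1}$ now has at most $M^m$ parts.
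2. Independently replace each of $U_1,\dots,U_{j+1}$ by one of its parts, chosen with probability proportional to size. Then set $U_l=U_{j+1}$ for $l>j+1$.
3. For $i<j$, let $\chi(i,j)$ be the majority value of $f$ on the new box $U_i\times U_j\times U_{j+1}$.

For $i<j<l$, let $e_{ijl}$ be the fraction of $U_i\times U_j\times U_l$ on which $f\ne\chi(i,j)$. Just after step $j$ we have $\mathbb E e_{ijl}\le\eta$. Each later step replaces these three sets by independently chosen parts, with probabilities proportional to size, and so preserves this expectation. Hence at the end $\sum e_{ijl}\le\varepsilon/16$ with probability at least $\frac12$.

There are at most $(m+1)^2$ random choices. Each selects a part of relative size less than $\eta M^{-m}$ with probability at most $\eta$. Since $(m+1)^2\eta<\frac12$, some outcome satisfies
$$\sum_{i<j<l}e_{ijl}\le\varepsilon/16\quad\text{and}\quad|U_i|\ge\beta n\text{ for all }i,\qquad\text{where }\beta=(\eta M^{-m})^m.$$

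Let $n'=\lfloor\beta n/(2m)\rfloor$. If $n'=0$, a single vertex is a large enough homogeneous set. Otherwise, successively choose $U'_i$ to be a uniform $n'$-subset of $U_i\setminus\bigcup_{h<i}U'_h$. Given the earlier choices, each vertex of $U_i$ is selected with probability at most $2n'/|U_i|$. So the corresponding error fractions satisfy $\mathbb E e'_{ijl}\le8e_{ijl}$. Fix a choice with $\sum e'_{ijl}\le\varepsilon/2$.

Since this sum is less than $1$, there are vertices $u_i\in U'_i$ with $f(u_i,u_j,u_l)=\chi(i,j)$ for all $i<j<l$. Thus the graph $\chi$ on $[m]$ is isomorphic to an induced subgraph of the link of $u_{m+1}$. By [NSS], $\chi$ is constant on the pairs of some $t$-set $I$.

Put $U=\bigcup_{i\in I}U'_i$. At most a $3/t\le\varepsilon/2$ fraction of the triples of $U$ have two vertices in the same $U'_i$. At most an $\varepsilon/2$ fraction of the other triples disagree with the constant value of $\chi$. So $U$ is $\varepsilon$-homogeneous, and
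$$|U|\ge\beta n/(4m)\ge2^{-\varepsilon^{-O_d(1)}}n.\qquad∎$$

*Proof of Theorem 4(b).* We use the standard ordering from the Erdős–Hajnal stepping-up construction. Order $V=\{0,1\}^h$ lexicographically, and let $\ell(x,y)$ be the length of the common prefix of $x$ and $y$. For $x<y<z$ we have $\ell(x,y)\ne\ell(y,z)$. Declare $xyz$ an edge if $\ell(x,y)<\ell(y,z)$.

Two fixed vertices cut the order into three ranges. By monotonicity of $\ell$, the third vertices that complete an edge form an interval within each range. Unions of three intervals cannot shatter seven points, so all links have VC-dimension at most $6$.

Put $t=\lfloor\varepsilon^{-1/3}\rfloor$ and let $h$ be large. In a clique or independent set $x_1<\dots<x_t$, the numbers $\ell(x_i,x_{i+1})$ are strictly monotone. So the set has an ordering $y_1,\dots,y_t$ with $\ell(y_i,y_{i+1})\ge i-1$ for all $i<t$. Hence $t$ independent uniform vertices of $V$ form such a set with probability at most $t!\,2^{-\binom{t-1}2}$.

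Now let $U$ be $\varepsilon$-homogeneous with $|U|=\delta|V|\ge2t^2$. Then $t$ independent uniform vertices of $U$ are distinct and form a clique or independent set with probability at least
$$1-\binom t2/|U|-\binom t3\varepsilon\ge\frac12.$$
Therefore $\delta^t/2\le t!\,2^{-\binom{t-1}2}$, which gives $\delta\le6t\,2^{-t/2}$. Sets with fewer than $2t^2$ vertices satisfy the same bound once $h$ is large. ∎
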